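\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Rone}{\mathsf{R}^{(1)}}
\newcommand{\Rtwo}{\mathsf{R}^{(2)}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Bv}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathsf{B}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

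\begin{document}
\title{The maximum of log-correlated Gaussian fields with rare defects: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schweiger and Zeitouni proved that the centered maximum of a Gaussian field on a box of $\Z^d$ has a randomly shifted Gumbel limit when the covariance is logarithmic outside a sparse set of defects. We give a short, self-contained proof of their theorem, including the identification of the shift through the derivative martingale. The new ingredient is a stability estimate for the law of the maximum under perturbations of the covariance that may be unbounded on mesoscopic scales. It follows from the convexity of the maximum and a first moment bound, and it reduces the problem to an ordinary branching random walk.
\end{abstract}

\section{Introduction and statement of results}
\subsection{Overview}
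Convergence in law of the centered maximum was proved by Bramson for branching Brownian motion \cite{Br83}, by A\"id\'ekon for branching random walk (BRW) \cite{A13}, and by Bramson, Ding and Zeitouni for the planar Gaussian free field \cite{BDZ16}. Ding, Roy and Zeitouni \cite{DRZ17} found conditions on the covariance of a general log-correlated Gaussian field that give the same conclusion. Schweiger and Zeitouni \cite{SZ} allowed these conditions to fail at rare points, as they do in a random environment.

The proofs in \cite{DRZ17,SZ} are long, largely because the covariance is known only up to a bounded error at mesoscopic distances. To show that this error is harmless, they prove tightness, show that near-maximizers are never at mesoscopic distance, and apply an invariance argument of Biskup and Louidor \cite{BL16}. They then run a second moment computation for a modified BRW and construct a coupling. Several of these steps are imported from earlier papers.

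We reprove the general theorem of \cite{SZ}, which contains that of \cite{DRZ17}, without using any of these results. The only inputs are the classical facts in Section \ref{sec-not}. The applications in \cite{SZ} to random conductances and percolation clusters come from checking the hypotheses of the general theorem by homogenization, and we do not revisit that verification.

\subsection{Maxima of Gaussian fields with rare defects}
Let $|\cdot|$ be the supremum norm and $s_{uv}=\log_+|u-v|$. Put $V_N(w)=w+\{0,\dots,N-1\}^d$, and let $V_N^\delta(w)$ consist of the points at distance at least $\delta N$ from the complement of $V_N(w)$. For each $N\in\N$ and $w\in\Z^d$ we are given a centered Gaussian field $\varphi^{N,w}$ on $V_N(w)$, with variance $\Var^{N,w}$ and covariance $\Cov^{N,w}$. The index $w=0$ is dropped.

Given $J,K\in\N$, let $I=\lfloor N/(JK)\rfloor$. The \emph{macroscopic boxes} are $Q_a=V_{\lfloor N/J\rfloor}(a\lfloor N/J\rfloor)$ for $a\in V_J$. The \emph{microscopic boxes} in $Q_a$ are $V_K(w_{a,i})$, where $w_{a,i}=a\lfloor N/J\rfloor+Ki$ and $i\in V_I$.

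\begin{assumption}\label{as}
There are functions $\T,\Rone,\Rtwo\colon\Z^d\to[0,\infty)$ with the following properties.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} For all $N,w$ and $u,v\in V_N(w)$,
\[\Var^{N,w}(v)\le\log N+\T_v,\qquad \Var^{N,w}(v)-\Cov^{N,w}(u,v)\le s_{uv}+\T_u+\T_v.\]
\item\label{A2} For each $\delta>0$ there is an increasing function $\alpha_\delta$ such that, for all $N,w$ and $u,v\in V_N^\delta(w)$,
\[|\Cov^{N,w}(u,v)-\log N+s_{uv}|\le\alpha_\delta(\Rone_u)+\alpha_\delta(\Rone_v).\]
\item\label{A3} There are a continuous $f\colon(0,1)^d\to\R$ and a function $g\colon\Z^d\times\Z^d\to\R$ such that, for all $L,\delta>0$,
\[\Cov^{N,w}(u,v)=\log N+f\big(\tfrac{v-w}N\big)+g(u,v)+o(1)\qquad(N\to\infty),\]
uniformly over $w$ with $\Rtwo_w\le N$ and $u,v\in V_N^\delta(w)$ with $|u-v|\le L$ and $\Rone_u\vee\Rone_v\le\delta N$.
\item\label{A4} There is a continuous function $h$ on pairs of distinct points of $(0,1)^d$ such that, for all $L,\delta>0$,
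\[\Cov^{N,w}(u,v)=h\big(\tfrac{u-w}N,\tfrac{v-w}N\big)+o(1)\qquad(N\to\infty),\]
uniformly over $w$ with $\Rtwo_w\le N$ and $u,v\in V_N^\delta(w)$ with $|u-v|\ge N/L$ and $\Rone_u\vee\Rone_v\le(\delta N)\wedge(N/L)$.
\end{enumerate}
\begin{enumerate}[label=(B.\arabic*)]
\item\label{B1} There are $\ep_0,C_0>0$ such that, for all $J$, all $N\ge N_0(J)$, $a\in V_J$ and $T\ge1$,
\[|\{v\in Q_a:\T_v\ge T\}|\le C_0(N/J)^d\e^{-(d+\ep_0)T}.\]
\item\label{B2} We have
\begin{align*}
\limsup_{R\to\infty}\sup_J\limsup_{N\to\infty}\max_{a\in V_J}\,(J/N)^d\,|\{v\in Q_a:\Rone_v>R\}|&=0,\\
\sup_J\limsup_{K\to\infty}\limsup_{N\to\infty}\max_{a\in V_J}\,I^{-d}\,|\{i\in V_I:\Rtwo_{w_{a,i}}>K\}|&=0.
\end{align*}
\item\label{B3} Let $P_w$ be the law of $(\varphi^{K,w}_{w+x})_{x\in V_K}$. For each $K$ there is a probability measure $\nu_K$ on the space of laws on $\R^{V_K}$ such that, for all $J$ and $a\in V_J$, $I^{-d}\sum_{i\in V_I}\delta_{P_{w_{a,i}}}\to\nu_K$ weakly as $N\to\infty$.
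\end{enumerate}
\end{assumption}

Set $\gamma=\sqrt{2d}$, $M_N=\max_{v\in V_N}\varphi^N_v$, and
\[m_N=\gamma\log N-\frac3{2\gamma}\log\log N,\qquad Z_N=\sum_{v\in V_N}(\gamma\log N-\varphi^N_v)\,\e^{-\gamma(\gamma\log N-\varphi^N_v)}.\]

\begin{theorem}[{\cite[Theorem 1.4]{SZ}}]\label{t:main}
Under Assumption \ref{as}, $Z_N$ converges in law to a random variable $Z\in(0,\infty)$, and there is $\beta^*\in(0,\infty)$ such that
\[\lim_{N\to\infty}\pp(M_N-m_N\le t)=\E\exp\big(-\beta^*Z\e^{-\gamma t}\big)\qquad\text{for all }t\in\R.\]
\end{theorem}

\begin{remark}
Assumption \ref{as} is slightly weaker than \cite[Assumption 1.3]{SZ}. We do not need $f$ to be bounded above. Also, \ref{B1} is written there for all $J$ and $N$; read literally with $J=N$, this would make $\T$ bounded on $\N_0^d$. Our version allows unbounded $\T$. The use of the supremum norm only changes $\T$ and $\alpha_\delta$ by additive constants.
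\end{remark}

\subsection{Outline of the proof}
The central step is Lemma \ref{l:stable}. We build a family of Gaussian fields $X^r$, affine in $r\in[-1,1]$, in which $r$ raises or lowers the mesoscopic covariances. By Slepian's inequality, the maxima we want to compare lie between those of $X^\theta$ and $X^{-\theta}$ for a small $\theta$. The function $r\mapsto\max X^r$ is convex, and a first moment estimate bounds it from above at $r=-1$. Hence it cannot drop much between $-\theta$ and $\theta$.

The lemma tolerates errors that grow with the depth into the mesoscopic range. Outside a sparse set, the discrepancy between the Euclidean distance and a tree distance is of this size. So we may replace the mesoscopic part of $\varphi^N$ by an ordinary BRW, whose right tail is found in Lemma \ref{l:brw}. Finally, the Laplace transform of $Z_N$ is asymptotically the distribution function of $\max_v(\varphi^N_v+Y_v)-m_N$ for suitable i.i.d.\ $Y_v$. One argument therefore handles both $M_N$ and $Z_N$.

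Much of the remaining framework is borrowed. The approximation on three scales, the comparison with a BRW for upper bounds, and the final Cauchy argument come from \cite{BDZ16,DRZ17}. The removal of defects according to the level of $\T$ and the averaging over microscopic boxes come from \cite{SZ}. The barrier method is Bramson's \cite{Br83}, and Lemma \ref{l:brw} is a variant of the tail asymptotics in \cite{A13,BDZ16b}. The lower bound in Lemma \ref{l:bridge} follows a known argument for moving boundaries, see \cite{AK}. Trading a change of variance for a shift is used in \cite{BL16,DRZ17}, and reading a Laplace transform as the law of a perturbed maximum is a standard device. Gaussian comparison from both sides appears in \cite{BH15}, and \cite{JS17} has an analogue of Lemma \ref{l:stable} for multiplicative chaos. We have not found the convexity argument in the literature.

\subsection{Notation and conventions}\label{sec-not}
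Constants $C,c>0$ may depend on $d$, on the data in Assumption \ref{as}, and on their subscripts. We write $n=\log N$ and, for $\tau\ge1$ and $s\in\R$,
\[c_\tau=\tfrac3{2\gamma}\log\tau,\qquad m(\tau)=\gamma\tau-c_\tau,\qquad\chi_\tau(s)=\big(1+(s\wedge(\tau-s))_+\big)^{1/4}.\]
Thus $m_N=m(n)$, and $\chi_\tau$ is $\frac14$-Lipschitz. Since $x^{-1}\log x$ is maximal at $\e$ and decreases afterwards,
\begin{equation}\label{e:log}
\tfrac t\tau\log\tau\le1+\log_+t\qquad(0\le t\le\tau).
\end{equation}
The triadic cubes are the sets $V_{3^j}(3^jx)$ with $j\ge0$ and $x\in\Z^d$. For $u,v\in\N_0^d$, let $\sigma_{uv}\ge s_{uv}$ be the logarithm of the side length of the smallest triadic cube containing both.

A \emph{decoration} is a family of independent $[-\infty,\infty)$-valued random variables, independent of the process to which it is added. We measure such a variable by
\[\|Y\|_\tau=\int_\R(1+y_+)\e^{\gamma y-y_+/\sqrt\tau}\pp(Y>y)\ud y,\qquad \B_\tau(Y)=\sqrt{\tfrac2\pi}\int_0^\infty y\e^{\gamma y-y^2/(2\tau)}\pp(Y>y)\ud y.\]
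Note that $\B_\tau(Y)\le C\|Y\|_\tau$. Besides the Cameron--Martin formula, we use three classical facts.
\begin{itemize}
\item If centered Gaussian vectors $X,X'$ have equal variances and $\Cov X\ge\Cov X'$ entrywise, then $\pp(X_v\le t_v\ \forall v)\ge\pp(X'_v\le t_v\ \forall v)$ for all $(t_v)$ \cite{S62}.
\item A Gaussian measure $P$ on a separable Banach space satisfies $P(\frac12A+\frac12B)^2\ge P(A)P(B)$ for open convex sets $A,B$ \cite{Bo74}.
\item A Brownian bridge of length $t$ from $x>0$ to $y>0$ stays positive with probability $1-\e^{-2xy/t}$. Given this event, it is distributed as the Euclidean norm of a three-dimensional Brownian bridge from a point of norm $x$ to a random point of norm $y$ \cite{RY}.
\end{itemize}

\section{Properties of the maximum}
\subsection{Barrier estimates}
We begin by showing that a slightly curved barrier acts like a straight one, uniformly in the endpoints.

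\begin{lemma}\label{l:bridge}
Let $W$ be a Brownian bridge from $x$ to $y$ on $[0,t]$. Let $\Gamma$ be concave and Lipschitz on $[0,t]$, let $\nu$ be the measure $-\Gamma''$ on $(0,t)$, and put $\vartheta=\int\sqrt{s\wedge(t-s)}\,\nu(\mathrm ds)$. Then, for either sign, there is $|\lambda|\le2\vartheta+\vartheta^2$ with
\[\pp(W\pm\Gamma>0\text{ on }[0,t])=\e^\lambda\big(1-\e^{-2(x\pm\Gamma(0))_+(y\pm\Gamma(t))_+/t}\big).\]
\end{lemma}
\begin{proof}
After moving an affine function from $\pm\Gamma$ into $W$, we may assume $\Gamma(0)=\Gamma(t)=0$, so that $\Gamma\ge0$. We may also assume $x,y>0$, as otherwise both sides vanish. Let $P(r)=\pp(W+r\Gamma>0)$. Monotonicity and log-concavity give $P(-1)\le P(0)\le P(1)$ and $P(1)P(-1)\le P(0)^2$. So it suffices to bound $P(-1)/P(0)$ from below.

The variable $X=\int(W_s-\E W_s)\,\nu(\mathrm ds)$ satisfies $\Cov(X,W_s)=\Gamma(s)$ and $\Var X\le\vartheta^2$. By the Cameron--Martin formula and Jensen's inequality,
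\[P(-1)=\E\big[\e^{-X-\Var X/2};W>0\big]\ge P(0)\exp\big(-\E[X\mid W>0]-\vartheta^2/2\big).\]
The triangle inequality in $\R^3$ gives $\E[W_s\mid W>0]\le\E W_s+\sqrt{3s(t-s)/t}$. Hence $\E[X\mid W>0]\le\sqrt3\,\vartheta$.
\end{proof}

Let $\tau\ge1$, and let $(S_i)$ be a finite family of standard Brownian motions on $[0,\tau]$, with arbitrary dependence. We say it has \emph{width} $D$ if, for each $s$, the indices split into at most $D\e^{ds+2d\chi_\tau(s)}$ deterministic classes within which the paths agree on $[0,s]$. Put $\mu=m(\tau)/\tau$, and note that $1\le\mu\le\gamma\le\mu+\tau^{-1/2}$. Given a decoration $(Y_i)$, $z\ge0$ and $b\ge1$, define
\begin{align*}
W_i(s)&=z+\mu s-S_i(s),&\Gamma(s)&=\big(b^3+s\wedge(\tau-s)\big)^{1/3},\\
\Ev_i&=\{S_i(\tau)+Y_i>m(\tau)+z\},&\Bv_i^\pm&=\{W_i\pm\Gamma>0\text{ on }[0,\tau]\},\\
\bar p(y)&=\e^{-d\tau}\textstyle\sum_i\pp(Y_i>y),&q(x)&=\sqrt{2/\pi}\,\e^{\gamma x-(x+c_\tau)^2/(2\tau)}.
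\end{align*}

\begin{lemma}\label{l:barrier}
For a family of width $D$ and any $r>0$,
\begin{align}
\sum_i\pp(\Ev_i\cap\Bv_i^\pm)&=\e^{O(b^{-1/2})}\int_\R\frac\tau2\big(1-\e^{-2(z\pm b)_+(y\pm b)_+/\tau}\big)q(y-z)\bar p(y)\ud y,\label{e:first}\\
\pp\Big(\bigcup_i(\Bv_i^+)^c\Big)&\le CD(z+b)\e^{-\mu z-b/2},\label{e:cross}\\
\pp\Big(\bigcup_i\Ev_i\Big)&\le C(z+b)\Big(D\e^{-\mu z-b/2}+b\e^{\tau/r}\!\int_\R(1+y_+)\e^{\gamma(y-z)-|y-z|/\sqrt r}\bar p(y)\ud y\Big).\label{e:union}
\end{align}
\end{lemma}
\begin{proof}
The measure $-\Gamma''$ has density $\frac29\Gamma^{-5}$ and an atom of mass $\frac23\Gamma(\tau/2)^{-2}$ at $\tau/2$. So Lemma \ref{l:bridge} applies with $\vartheta\le Cb^{-1/2}$ on every interval $[0,t]\subset[0,\tau]$. We have $\Ev_i=\{Y_i>W_i(\tau)\}$, and $W_i(\tau)$ has density $\frac\tau2\e^{-d\tau}q(y-z)$. Conditioning on $W_i(\tau)$ proves \eqref{e:first}.

For \eqref{e:cross}, fix $i$ and let $H$ be the first zero of $W_i+\Gamma$. Under the measure $\tilde\pp$ with density $\e^{\mu S_i(\tau)-\mu^2\tau/2}$, the process $W_i$ is a Brownian motion started at $z$. For an integer $1\le k\le\tau$, Lemma \ref{l:bridge} bounds the $\tilde\pp$-density of $W_i(k)+\Gamma(k)$ on $\{H\ge k\}$ by $C(z+b)xk^{-3/2}$ at $x>0$. From height $x$, zero is reached within unit time with probability at most $C\e^{-x}$. Thus $\tilde\pp(k\le H<k+1)\le C(z+b)(1+k)^{-3/2}$, which also holds for $k=0$. Since $S_i(H)=z+\mu H+\Gamma(H)$, undoing the change of measure at time $H$ gives
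\[\pp(k\le H<k+1)\le\frac{C(z+b)}{(1+k)^{3/2}}\e^{-\mu z-\Gamma(k)-\mu^2k/2}\le C(z+b)\e^{-\mu z-\Gamma(k)-dk}.\]
Here we used $\mu^2/2\ge d-\frac{3\log\tau}{2\tau}$ and \eqref{e:log}. Multiply by the number $CD\e^{dk+2d\chi_\tau(k)}$ of classes at time $(k+1)\wedge\tau$, and sum over $k$ using $2\Gamma(k)\ge b+(k\wedge(\tau-k))^{1/3}$. This proves \eqref{e:cross}.

Finally, \eqref{e:union} follows from \eqref{e:first}, \eqref{e:cross} and $q(x)\le C\e^{\gamma x-x^2/(4\tau)}\le C\e^{\tau/r}\e^{\gamma x-|x|/\sqrt r}$.
\end{proof}

\subsection{Bounds on the right tail}
Call a centered Gaussian field $X$ on $A\subset V_N(w)$ \emph{$T$-tame} if, for all $u,v\in A$,
\[\Var X_v\le n+T,\qquad\Var X_v-\Cov(X_u,X_v)\le s_{uv}+\chi_n(s_{uv})+2T.\]
By \ref{A1}, $\varphi^{N,w}$ is $T$-tame on any set where $\T\le T$. The next lemma is the only a priori estimate we need for general fields.

\begin{lemma}\label{l:tail}
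Let $\kappa\in(0,1)$, $N\ge N_0(\kappa)$ and $T,z\ge0$. Let $X$ be $T$-tame on $A$, put $p=|A|/N^d$, and let $(Y_v)$ be a decoration with $\|Y_v\|_n\le\Lambda$. Then
\begin{align}
\pp\big(\max_AX>m_N+z\big)&\le C_\kappa\e^{(d+\kappa)T}p^{1-\kappa}(1+z)\e^{-\gamma z-z/(2\sqrt n)},\label{e:tail0}\\
\pp\big(\max_A(X+Y)>m_N+z\big)&\le C_\kappa(1+\Lambda)\e^{(d+\kappa)T}p^{1-\kappa}\e^{-z}.\label{e:tail1}
\end{align}
\end{lemma}
\begin{proof}
We may take $w=0$. Let $\tau=n+T$ and $X'_v=X_v+a_v\zeta$, where $a_v=(\tau-\Var X_v)^{1/2}$ and $\zeta$ is an independent standard Gaussian. Replacing $X$ by $X'$ costs at most a factor $2$. Since $(a_u-a_v)^2\le|\Var X_u-\Var X_v|$,
\[\tau-\Cov(X'_u,X'_v)=\tfrac12\E(X'_u-X'_v)^2\le(\Var X_u\vee\Var X_v)-\Cov(X_u,X_v)\le\phi(\sigma_{uv}),\]
where $\phi(x)=x+\chi_n(x)+2T$ is increasing. Let $(S_v)_{v\in A}$ be the tree-indexed Brownian motions in which, for $u\ne v$, the paths $S_u,S_v$ agree until time $(\tau-\phi(\sigma_{uv}))_+$ and then move independently.

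For $s\in[0,\tau]$ put $x=n-s-2\chi_\tau(s)-2T$. Then
\[\chi_n(x)=\chi_n(n-x)\le\chi_\tau(n-x)\le\tfrac32\chi_\tau(s)+\tfrac12T,\]
so $\phi(x)\le\tau-s$. We can cover $V_N$ by at most $4^d\e^{d(n-x)}$ triadic cubes of side at most $\e^x\vee1$. Hence $(S_v)$ has width $C\e^{2dT}$. The case $s=0$ shows that $A$ splits into at most $C\e^{2dT}$ parts, on each of which $\Cov X'\ge\Cov S(\tau)$.

Now $m_N\ge m(\tau)-\gamma T$. On each part apply Slepian's inequality, and then \eqref{e:union} with $r=n$ and the decoration $Y+\gamma T$. If $1/n+\gamma/\sqrt n\le\kappa/2$, summing over the parts bounds the probability in \eqref{e:tail1} by
\[C(z+b)\e^{-\gamma z}\Big(\e^{4dT+z/\sqrt n-b/2}+b(1+T)\e^{(d+\kappa/2)T}p\,\max_v\int_\R(1+y_+)\e^{\gamma y-|y-z|/\sqrt n}\pp(Y_v>y)\ud y\Big).\]
The integral is at most $\Lambda\e^{z/\sqrt n}$, and at most $\e^{-z/\sqrt n}$ if $Y=0$. Choose $b=1+8dT+4z/\sqrt n+2\log(1/p)$. The first term in the bracket is then at most $p\e^{-z/\sqrt n}$, and
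\[(z+b)b(1+T)\le(1+z)b^3\le C_\kappa(1+z)\e^{\kappa T/2}p^{-\kappa}\e^{z/(2\sqrt n)}.\]
As $\gamma>1$, both claims follow.
\end{proof}

For $I\le\e^\tau$, the \emph{BRW} on $V_I$ is the family $(S_i)_{i\in V_I}$ of Brownian motions on $[0,\tau]$ in which $S_i,S_{i'}$ agree until time $(\tau-\sigma_{ii'})_+$ and then move independently. It has width $4^d$. For this family the first moment is sharp.

\begin{lemma}\label{l:brw}
Let $b\ge2$, $z\ge b^2$ and $\tau\ge\tau_0(\Lambda,b,z)$. Let $(S_i)$ be the BRW, and let $(Y_i)$ be a decoration with $\|Y_i\|_\tau\le\Lambda$ and $\pp(Y_i>-b)\le\e^{-2\gamma b^2}$. Then
\[\Big|\frac{\e^{\gamma z}}z\,\pp\big(\max_i(S_i(\tau)+Y_i)>m(\tau)+z\big)-\e^{-d\tau}\sum_i\B_\tau(Y_i)\Big|\le C_\Lambda b^{-1/2}.\]
\end{lemma}
\begin{proof}
Write $\beta=\e^{-d\tau}\sum_i\B_\tau(Y_i)\le C\Lambda$. As $\tau\to\infty$, the integral in \eqref{e:first} equals
\[(z\pm b)\e^{-\gamma z}\sqrt{\tfrac2\pi}\int_\R(y\pm b)_+\e^{\gamma y-y^2/(2\tau)}\bar p(y)\ud y+o(1),\]
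uniformly in the decoration. Indeed, the integrands agree up to a factor $1+o(1)$ for $y\le\tau^{2/3}$, and for larger $y$ both Gaussian factors are $o(\e^{-y/\sqrt\tau})$. Replacing $(y\pm b)_+$ by $y_+$ changes the last integral by at most $b(\e^{-\gamma b^2}+C\Lambda b^{-2})$, as one sees by splitting it at $y=b^2$. Therefore
\[\sum_i\pp(\Ev_i\cap\Bv_i^\pm)=z\e^{-\gamma z}\big(\beta+O_\Lambda(b^{-1/2})\big).\]
Together with \eqref{e:cross} and $\mu\to\gamma$, this gives the upper bound.

For the lower bound, fix $i$ and condition on $(S_i,Y_i)$. The paths $S_{i'}$ with $\sigma_{ii'}=j\log3$, $j\ge1$, leave $S_i$ at time $\tau-\tau_j$, where $\tau_j=(j\log3)\wedge\tau$. Their later increments form a family of width $C$ on $[0,\tau_j]$, which has at most $C\e^{d\tau_j}$ members and is independent of $(S_i,Y_i)$. The event $\Ev_{i'}$ requires the increment plus $Y_{i'}$ to exceed $\mu\tau_j+W_i(\tau-\tau_j)$, and $\mu\tau_j\ge m(\tau_j)-C$ by \eqref{e:log}. Apply \eqref{e:union} to this family, with $r=\tau$ and with $1$ in place of $b$. It shows that one of these events $\Ev_{i'}$ occurs with conditional probability at most $C_\Lambda\e^{-W_i(\tau-\tau_j)/2}$.

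On $\Bv_i^-$ we have $W_i>\Gamma$, so the sum of these bounds over the relevant $j\le1+\tau/\log3$ is at most $C_\Lambda\e^{-b/4}$. The events $\Ev_i\setminus\bigcup_{i'\ne i}\Ev_{i'}$ are disjoint, and hence
\[\pp\Big(\bigcup_i\Ev_i\Big)\ge(1-C_\Lambda\e^{-b/4})\sum_i\pp(\Ev_i\cap\Bv_i^-).\qedhere\]
\end{proof}

\subsection{Stability under perturbations of the covariance}
Fix $A\subset V_N$ and a decoration with $\|Y_v\|_n\le\Lambda$. For a field $X$ on $A$, write $\M(X)=\max_A(X+Y)-m_N$. This is a convex function of $X$.

\begin{lemma}\label{l:stable}
For all $\alpha,\Lambda,\ep>0$ there is $\eta>0$ such that the following holds for large $N$. Let $X,X'$ be centered Gaussian fields on $A$ such that, for all $u,v\in A$,
\[|\Cov(X_u,X_v)-n+s_{uv}|\le\alpha,\qquad|\Cov(X'_u,X'_v)-\Cov(X_u,X_v)|\le\eta\chi_n(s_{uv}).\]
Then
\begin{equation}\label{e:stable}
\pp(\M(X)\le t)\le\pp\big(\M(X')\le t+\ep(1+|t|)\big)+\ep\qquad\text{for all }t\in\R,
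\end{equation}
and the same holds with $X$ and $X'$ exchanged.
\end{lemma}
\begin{proof}
In this proof, constants may depend on $\alpha$ and $\Lambda$, and ``tame'' means $C$-tame. Write $U'\lesssim U$ if the fields $U,U'$ satisfy \eqref{e:stable} in place of $X,X'$, with an $\ep$ that depends only on $\alpha,\Lambda,\eta$ and tends to $0$ with $\eta$. This relation is transitive. Below, $\lambda>0$ denotes a number that tends to $0$ with $\eta$.

\emph{Step 1: Convexity}\\
If $U'=(1-\lambda)U+\lambda U''$ and $U''$ is tame, then $U'\lesssim U$. Indeed, $\M(U')\le(1-\lambda)\M(U)+\lambda\M(U'')$, and $\pp(\M(U'')>\lambda^{-1/2})\le C\exp(-\lambda^{-1/2})$ by \eqref{e:tail1}.

\emph{Step 2: Slepian's inequality with an error}\\
Suppose that $U$ is tame, $\Cov U'\ge\Cov U-\lambda^2$ entrywise, and $\Var U'_v\le\Var U_v+\lambda^2$. We claim that $U'\lesssim U$ (compare \cite[Lemma 3.2]{DRZ17}). Take independent standard Gaussians $\zeta$ and $(\zeta_v)$. Choose $a_v\in[0,\sqrt2]$ so that $U'_v+\lambda\zeta$ and $\tilde U_v=U_v+\lambda a_v\zeta_v$ have equal variances. By Slepian's inequality, $\M(U')+\lambda\zeta$ is stochastically dominated by $\M(\tilde U)$, so $U'\lesssim\tilde U$. Step 1 with $U''_v=U_v+a_v\zeta_v$ gives $\tilde U\lesssim U$.

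\emph{Step 3: An affine family of fields}\\
For integers $1\le k\le n$, let $\Xi^k$ be centered Gaussian fields with covariance $\exp(-\e^{-k}|u-v|_1)$, independent of each other and of $X$. Then
\[\sum_k\big|\Cov(\Xi^k_u,\Xi^k_v)-\mathbf 1_{k>s_{uv}}\big|\le C.\]
The numbers $b_k=\chi_n(k-1)-\chi_n(k)$ satisfy $\sum_kb_k^2\le C$ and $\sum_{k>s}b_k=\chi_n(s)+O(1)$ for $s\in[0,n]$. Put $\theta=\sqrt\eta\le\frac12$ and
\[X^r=\sqrt{1-\theta}\,X+\sqrt\theta\sum_k(1+rb_k)\Xi^k,\qquad r\in[-1,1].\]
It follows that
\[\Cov(X^r_u,X^r_v)=\Cov(X_u,X_v)+2r\theta\chi_n(s_{uv})+O(\theta).\]
In particular, $X$, $X'$ and all $X^r$ are tame, and their variances agree up to $O(\theta)$. Moreover,
\[\Cov X^{-\theta}-C\theta\le\Cov U\le\Cov X^\theta+C\theta\qquad\text{for }U\in\{X,X'\}.\]
Step 2 gives $X^\theta\lesssim U\lesssim X^{-\theta}$ for both choices of $U$. On the other hand, $X^{-\theta}=(1-\lambda)X^\theta+\lambda X^{-1}$ with $\lambda=2\theta/(1+\theta)$, so Step 1 gives $X^{-\theta}\lesssim X^\theta$. Hence $X'\lesssim X$ and $X\lesssim X'$.
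\end{proof}

\section{Convergence of the maximum: proof of Theorem \ref{t:main}}
Assumption \ref{as} is in force from now on. We first put $M_N$ and $Z_N$ into a common form. We then replace $\varphi^N$ by a field containing a BRW, average over the microscopic boxes, and pass to the limit.

\subsection{Preliminary results}
Define the non-increasing function $\rho$ by $\rho(x)=\infty$ for $x<1$, $\rho(x)=x\e^{-\gamma x}$ for $1\le x<n^{2/3}$, and $\rho(x)=0$ for $x\ge n^{2/3}$. We use two decorations: $Y^0_v=0$, and i.i.d.\ variables $Y^1_v$ with $\pp(Y^1_v\le y)=\e^{-\rho(y+c_n)}$. For large $N$ we have $|Y^1_v|\le n^{2/3}$ and
\begin{equation}\label{e:Y}
\pp(Y^1_v>y)\le Cn^{-3/2}(1+|y+c_n|)\e^{-\gamma y}\qquad(y\in\R).
\end{equation}
Using this for $y\ge-c_n$, and the bound $1$ otherwise, gives $\|Y^1_v\|_n\le C$. For $\iota\in\{0,1\}$ set
\[F^\iota_N(t)=\pp\big(\max_{V_N}(\varphi^N+Y^\iota)\le m_N+t\big).\]
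Fix $\kappa\in(0,1)$ with $d+\kappa<(1-\kappa)(d+\ep_0)$. The function
\[\omega(p)=\sum_{T=1}^\infty\e^{(d+\kappa)T}\big(p\wedge\e^{-(d+\ep_0)T}\big)^{1-\kappa}\]
is bounded and tends to $0$ as $p\to0$.

\begin{lemma}\label{l:prelim}
For large $N$, all $A\subset V_N$, $t\in\R$ and $\iota\in\{0,1\}$,
\begin{equation}\label{e:sparse}
\pp\big(\max_A(\varphi^N+Y^\iota)>m_N+t\big)\le C\omega(|A|/N^d)\,(\e^{-t}\vee\e^{-2\gamma t}).
\end{equation}
Furthermore, $\gamma n-M_N\to\infty$ in probability, $(Z_N)$ is tight, and for each $t$,
\begin{equation}\label{e:laplace}
F^1_N(t)=\E\exp\big(-\e^{-\gamma t}(Z_N)_+\big)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
For $t\ge0$, apply \eqref{e:tail1} to the sets $\{v\in A:T-1\le\T_v<T\}$ and sum over $T$, using \ref{B1} with $J=1$. For $t<0$, do the same with $z=0$ and the decoration $Y^\iota-t$, which satisfies $\|Y^\iota_v-t\|_n\le C\e^{-2\gamma t}$. This proves \eqref{e:sparse}, and so $\gamma n-M_N\to\infty$ in probability.

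Put $x_v=\gamma n-\varphi^N_v$. Then $F^1_N(t)=\E\exp(-\sum_v\rho(x_v+t))$. With $\gamma'=\gamma-n^{-1/2}$, \ref{A1} gives $\E\e^{-\gamma'x_v}\le CN^{-d}\e^{d\T_v}$. So, by \ref{B1},
\[\E\sum_vx_v\e^{-\gamma x_v}\mathbf 1_{x_v\ge n^{2/3}/2}\le C\sup_{x\ge n^{2/3}/2}x\e^{-x/\sqrt n}\longrightarrow0.\]
Since also $\min_vx_v\to\infty$, we get $\sum_v\rho(x_v+t)=(1+o(1))\e^{-\gamma t}(Z_N)_++o(1)$ in probability, which proves \eqref{e:laplace}. Tightness follows from \eqref{e:sparse}, \eqref{e:laplace} and $\pp(Z_N\ge0)\to1$.
\end{proof}

\subsection{An approximating field}
We use parameters $\delta,R,J,K,N$, \emph{always chosen in this order}: $\delta$ is small, and each of the others is large depending on the earlier ones. Put $\ell=\log K$ and $\tau=\log(N/(JK))$.

Let $\mathcal C$ be the set of $i\in V_I^{1/R}$ with the following property: whenever $1\le3^j\le I$, the distance from $i$ to the complement of its triadic cube of side $3^j$ is at least $3^j/(R\chi_\tau(j\log3)^8)$. The sum of $\chi_\tau(j\log3)^{-8}$ over these $j$ is bounded, so $|V_I\setminus\mathcal C|\le CI^d/R$.

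Call $v\in V_K(w_{a,i})$ \emph{defective} if $i\notin\mathcal C$, or $\Rtwo_{w_{a,i}}>K$, or $\T_v\vee\Rone_v>R$. By \ref{B1} and \ref{B2}, the proportion of defective points in each $Q_a$ is at most $p_R$, where $p_R$ depends only on $R$ and $p_R\to0$ as $R\to\infty$. Define
\[\A=\{a\in V_J^\delta:\Rone_a\le1/\delta\},\qquad\G=\Big\{v\in\bigcup_{a\in\A,\,i\in V_I}V_K^\delta(w_{a,i}):v\text{ is not defective}\Big\}.\]
Then $\G\subset V_N^{\delta/2}$. Using \ref{B2} once more, for the box $V_J$, we have
\begin{equation}\label{e:density}
|V_J\setminus\A|\le o_\delta(1)J^d,\qquad|V_N\setminus\G|\le(o_\delta(1)+p_R)N^d,
\end{equation}
where $o_\delta(1)$ depends only on $\delta$ and vanishes as $\delta\to0$.

Take the field $\varphi^J$, BRWs $S^a$ on $V_I$ for $a\in\A$, and the fields $\varphi^{K,w_{a,i}}$, all independent. For $v\in\G\cap V_K(w)$ with $w=w_{a,i}$, set
\begin{align*}
\xi_v&=\varphi^J_a+S^a_i(\tau)+\varphi^{K,w}_v,&\hat\xi_v&=\Big(1+\frac{\Delta'_v}{2n}\Big)\xi_v,\\
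\Delta_a&=\log J+f(a/J)-\Var^J(a),&\Delta'_v&=\Delta_a-f\big(\tfrac{v-w}K\big).
\end{align*}
The factor in $\hat\xi$ corrects the variance. By \ref{A2}, $|\Delta_a|,|\Delta'_v|\le C_\delta$.

\begin{lemma}\label{l:cov}
Fix $\delta,R,\eta$. If $J,K,N$ are large, then $|\Cov(\hat\xi_u,\hat\xi_v)-\Cov^N(u,v)|\le\eta\chi_n(s_{uv})$ for all $u,v\in\G$.
\end{lemma}
\begin{proof}
Here constants may depend on $\delta$ and $R$, but not on $J,K,N$. Let $v\in V_K(w_{a,i})$, $u\in V_K(w_{a',i'})$ and $s=s_{uv}$. We first show that
\begin{equation}\label{e:rough}
|\Cov(\xi_u,\xi_v)-n+s|\le C+16\log\chi_n(s).
\end{equation}
If $(a,i)=(a',i')$, this follows from \ref{A2} for $\varphi^J$ and $\varphi^{K,w_{a,i}}$. If $a\ne a'$, then $|u-v|$ is comparable to $|a-a'|N/J$ because $i\in V_I^{1/R}$, and we use \ref{A2} for $\varphi^J$.

Now let $a=a'$ and $\sigma_{ii'}=(j+1)\log3$ with $j\ge0$. The covariance is $n-\ell-j\log3+O(1)$, so we must bound $E=|\ell+j\log3-s|$. We have $s=\ell+\log|i-i'|+O(1)$, because $v\in V_K^\delta(w_{a,i})$. The definition of $\mathcal C$ gives $3^j/(R\chi_\tau(j\log3)^8)\le|i-i'|\le3^{j+1}$. Since $\chi_\tau(x)\le\chi_n(\ell+x)$, we obtain
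\[E\le C+8\log(\chi_n(s)+E)\le C'+8\log\chi_n(s)+E/2.\]
This proves \eqref{e:rough}.

Passing from $\xi$ to $\hat\xi$ changes covariances by $O(1)$. So \eqref{e:rough} and \ref{A2} prove the lemma for $L\le|u-v|\le N/L$, with $L=L(\delta,R,\eta)$ large enough. In the two remaining ranges, $o(1)$ denotes an error that is uniformly small when $J,K,N$ are large.

If $|u-v|\le L<\delta K$, then $u$ and $v$ share a box $V_K(w)$. By \ref{A3} for $\varphi^{K,w}$ and the continuity of $f$,
\begin{align*}
\Cov(\hat\xi_u,\hat\xi_v)&=\Var^J(a)+\tau+\ell+f\big(\tfrac{v-w}K\big)+g(u,v)+\tfrac12(\Delta'_u+\Delta'_v)+o(1)\\
&=n+f(v/N)+g(u,v)+o(1).
\end{align*}
By \ref{A3} for $\varphi^N$, this is $\Cov^N(u,v)+o(1)$. If $|u-v|\ge N/L$, then $|a-a'|\ge J/(2L)$. By \ref{A4} for $\varphi^J$ and $\varphi^N$ and the continuity of $h$, both covariances equal $h(a'/J,a/J)+o(1)$.
\end{proof}

\subsection{Averaging over the microscopic boxes}
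For $w=w_{a,i}$ with $a\in\A$, and $v\in V_K^\delta(w)$, put
\[\psi_v=\varphi^{K,w}_v-\tfrac\gamma2f\big(\tfrac{v-w}K\big)-\gamma\ell,\qquad U^\iota_{a,i}=\max_{v\in\G\cap V_K(w)}(\psi_v+Y^\iota_v),\]
with $\max\varnothing=-\infty$. The variables $U^\iota_{a,i}$ form a decoration of $S^a$, and we check the hypotheses of Lemma \ref{l:brw} for them.

\begin{lemma}\label{l:micro}
For $\iota\in\{0,1\}$ there is $\beta_\iota\in[0,C_\delta]$, depending only on $\delta$ and $K$, such that
\[\limsup_{N\to\infty}\max_{a\in\A}\Big|\e^{-d\tau}\sum_i\B_\tau(U^\iota_{a,i})-\beta_\iota\Big|\le C_\delta\omega(p_R).\]
Moreover, for any fixed $b$ we have $\|U^\iota_{a,i}\|_\tau\le C_{\delta,R}$ and $\pp(U^\iota_{a,i}>-b)\le\e^{-2\gamma b^2}$ for all $a,i$, once $K$ and then $N$ are large.
\end{lemma}
\begin{proof}
For $A\subset V_K^\delta(w)$ define
\[\Phi^0(A)=\sqrt{\tfrac2\pi}\int_0^{(\max_A\psi)_+}y\e^{\gamma y}\ud y,\qquad\Phi^1(A)=\sum_{v\in A}\e^{\gamma\psi_v}.\]
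Both are increasing and subadditive in $A$.

\emph{Step 1: A single box}\\
Suppose that $\T\le T$ on $A$, and let $p=|A|/K^d$. We claim that
\begin{equation}\label{e:Phi}
\E\Phi^\iota(A)\le C_\delta\e^{(d+\kappa)T}p^{1-\kappa}.
\end{equation}
For $\iota=1$ this holds because \ref{A1} gives $\E\e^{\gamma\psi_v}\le C_\delta K^{-d}\e^{dT}$. For $\iota=0$, apply \eqref{e:tail0} to $\varphi^{K,w}$ with $z=y+c_\ell-C_\delta$. For $y\ge-b$ and large $K$ it gives
\begin{equation}\label{e:psi}
\pp(\max_A\psi>y)\le C_\delta\e^{(d+\kappa)T}p^{1-\kappa}\,\ell^{-3/2}(y+c_\ell)\,\e^{-\gamma y-y/(2\sqrt\ell)}.
\end{equation}
Now \eqref{e:Phi} follows from $\int_0^\infty(1+y)(y+c_\ell)\e^{-y/(2\sqrt\ell)}\ud y\le C\ell^{3/2}$.

Next take $A=\G\cap V_K(w)$, $T=R$ and $U=U^\iota_{a,i}$. We prove the two bounds on $U$ in the lemma, together with
\begin{equation}\label{e:B}
\B_\tau(U)=\E\Phi^\iota(A)+o(1)\qquad\text{as }N\to\infty,\text{ uniformly in }a,i.
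\end{equation}
For $\iota=0$, all three follow from \eqref{e:psi}, the last by dominated convergence.

Let $\iota=1$. For fixed $\delta,R,K$, the Gaussian variables $\psi_v$, $v\in A$, have uniformly bounded means and variances. Conditioning on them and using \eqref{e:Y}, we get
\begin{equation}\label{e:U}
\pp(U>y)\le Cn^{-3/2}\e^{-\gamma y}\sum_{v\in A}\E\big[(1+|y+c_n|+|\psi_v|)\e^{\gamma\psi_v}\big].
\end{equation}
Hence $\pp(U>-b)\to0$. Using \eqref{e:U} for $y\ge-c_n$, we also get $\|U\|_\tau\le C\E\Phi^1(A)+o(1)\le C_{\delta,R}$. For $y=x\sqrt n$ with $x>0$ fixed,
\[n\e^{\gamma y}\pp(U>y)=n\e^{\gamma y}\,\E\big[1-\e^{-\sum_{v\in A}\rho(y+c_n-\psi_v)}\big]=x\,\E\Phi^1(A)+o(1).\]
To see this, expand on the event $\{\max_A|\psi|\le n^{1/4}\}$, and bound the contribution of its complement as in \eqref{e:U}. Since $\sqrt{2/\pi}\int_0^\infty x^2\e^{-x^2/2}\ud x=1$, we obtain \eqref{e:B} by dominated convergence, with \eqref{e:U} providing the domination.

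\emph{Step 2: The average}\\
Split the defective points of $V_K^\delta(w_{a,i})$ into the sets where $T-1\le\T<T$. Apply \eqref{e:Phi} to each set, and average over $i$ using the concavity of $p^{1-\kappa}$ and \ref{B1}. This gives
\[0\le I^{-d}\sum_i\Big(\E\Phi^\iota\big(V_K^\delta(w_{a,i})\big)-\E\Phi^\iota\big(\G\cap V_K(w_{a,i})\big)\Big)\le C_\delta\omega(p_R).\]
In the same way, $I^{-d}\sum_i\E\Phi^\iota(V_K^\delta(w_{a,i}))\le C_\delta\omega(1)$.

This last average is the integral of a fixed continuous function on $\R^{V_K}$ against the mixture $I^{-d}\sum_iP_{w_{a,i}}$. By \ref{B3}, the mixture converges weakly to $\int P\,\nu_K(\mathrm dP)$. Choose $\gamma'>\gamma$ with $\gamma'^2/2<d+\ep_0$. By \ref{A1} and \ref{B1}, $\sum_v\e^{\gamma'\psi_v}$ has bounded mean under the mixtures, so our function is uniformly integrable. The average therefore converges to a limit $\beta_\iota$ that depends only on $\delta$ and $K$. We conclude by \eqref{e:B} and $I^d\e^{-d\tau}\to1$.
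\end{proof}

\subsection{Convergence in distribution}
Define the following random variables, whose law does not depend on $N$:
\[z_a=\gamma\log J-\varphi^J_a-\tfrac\gamma2\Delta_a,\qquad\tilde Z=\sum_{a\in\A}(z_a)_+\e^{-\gamma z_a}.\]

\begin{lemma}\label{l:approx}
For every $\ep\in(0,\frac12)$ one can choose $\delta,R,J,K$ such that, for $\iota\in\{0,1\}$,
\begin{align}
\limsup_{N\to\infty}\big|F^\iota_N(t)-\E\exp(-\beta_\iota\tilde Z\e^{-\gamma t})\big|&\le C\ep\qquad\text{for }|t|\le1/\ep,\label{e:approx}\\
\lim_{t\to-\infty}\limsup_{N\to\infty}F^\iota_N(t)&\le C\ep.\label{e:left}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: Reduction to independent BRWs}\\
Take $\delta$ small and $R$ large. Then $\G$ contains at least two thirds of each $Q_a$, $a\in\A$. By \eqref{e:sparse} and \eqref{e:density}, we may also assume that the maximum of $\varphi^N+Y^\iota$ over $V_N\setminus\G$ exceeds $m_N-1/\ep$ with probability at most $\ep$.

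Let $\hat F_N(t)=\pp(\max_\G(\hat\xi+Y^\iota)\le m_N+t)$. By \ref{A2} and Lemma \ref{l:cov}, Lemma \ref{l:stable} applies on $\G$ to $\varphi^N$ and $\hat\xi$, with $\alpha=2\alpha_{\delta/2}(R)$ and with $\ep^2$ in place of $\ep$. It yields
\begin{align}
F^\iota_N(t)&\le\hat F_N\big(t+\ep^2(1+|t|)\big)+\ep&&(t\in\R),\label{e:up}\\
F^\iota_N(t)&\ge\hat F_N(t-2\ep)-2\ep&&(|t|\le1/\ep).\label{e:down}
\end{align}
Recall that $|Y^\iota_v|\le n^{2/3}$, and note that $m_N=m(\tau)+\gamma\log J+\gamma\ell+o(1)$. So for fixed $t$, the inequality $\hat\xi_v+Y^\iota_v\le m_N+t$ reads
\[S^a_i(\tau)+\psi_v+Y^\iota_v\le m(\tau)+z_a+t+o(1),\]
with an error that vanishes uniformly as $N\to\infty$. Conditioning on $\varphi^J$, we get $\Pi_N(t-\ep)\le\hat F_N(t)\le\Pi_N(t+\ep)$ for large $N$, where
\[\Pi_N(t)=\E\prod_{a\in\A}\big(1-\pi_a(z_a+t)\big),\qquad\pi_a(z)=\pp\big(\max_i(S^a_i(\tau)+U^\iota_{a,i})>m(\tau)+z\big).\]

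\emph{Step 2: Proof of \eqref{e:approx}}\\
Apply Lemma \ref{l:prelim} to $\varphi^J$. As $J\to\infty$, we have $\min_az_a\to\infty$ in probability and $\pp(\tilde Z\le C_\delta Z_J)\to1$, and $(Z_J)$ is tight. So there is $D=D(\ep,\delta)\ge1$ with $\pp(\tilde Z\e^{2\gamma/\ep}>D)\le\ep$ for all large $J$.

Take $R$ large depending on $\ep,\delta,D$, and then take $b$ large depending also on $R$. By Lemmas \ref{l:brw} and \ref{l:micro}, for any $J$ and all large $K$,
\[\limsup_{N\to\infty}\max_{a\in\A}\Big|\frac{\pi_a(z)}{z\e^{-\gamma z}}-\beta_\iota\Big|\le\frac\ep D\qquad\text{for each }z\ge b^2.\]
Since $\beta_\iota\le C_\delta$, there is $z_0=z_0(\ep,\delta,b)$ such that on the event $\{\min_az_a\ge z_0,\ \tilde Z\e^{2\gamma/\ep}\le D\}$,
\[\limsup_{N\to\infty}\Big|\sum_{a\in\A}\log\big(1-\pi_a(z_a+t)\big)+\beta_\iota\tilde Z\e^{-\gamma t}\Big|\le2\ep\qquad(|t|\le2/\ep).\]
This event has probability at least $1-2\ep$ for large $J$. By Fatou's lemma,
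\[\limsup_{N\to\infty}\big|\Pi_N(t)-\E\exp(-\beta_\iota\tilde Z\e^{-\gamma t})\big|\le4\ep\qquad(|t|\le2/\ep).\]
The expectation is $\gamma$-Lipschitz in $t$, so \eqref{e:up} and \eqref{e:down} give \eqref{e:approx}.

\emph{Step 3: Proof of \eqref{e:left}}\\
It suffices to find $c=c(\delta,R)>0$, and $z_1\in\R$ independent of $N$, such that $\liminf_N\pi_a(z_1)\ge c$ for all $a\in\A$. Indeed, $\pi_a$ is non-increasing, so then
\[\lim_{t\to-\infty}\limsup_{N\to\infty}\Pi_N(t)\le(1-c)^{|\A|}.\]
This is at most $\ep$ for large $J$, and \eqref{e:up} applies.

For $\iota=1$, \ref{A2} gives $\E\e^{\gamma\psi_v}\ge c_{\delta,R}K^{-d}$ on $\G$. By \eqref{e:B}, $\e^{-d\tau}\sum_i\B_\tau(U^1_{a,i})\ge c_{\delta,R}/2$ for large $N$. The claim follows from Lemma \ref{l:brw}, with $b$ large depending on $\delta,R$ and with $z_1=b^2$.

For $\iota=0$, there is $y_0$ independent of $N$ such that $\pp(U^0_{a,i}\ge-y_0)\ge\frac12$ whenever $V_K(w_{a,i})$ meets $\G$. This covers at least half of the indices $i$. For these $i$, let $Y'_i=2b^2$ with probability $b^{-2}\e^{-2\gamma b^2}$ and $Y'_i=-\infty$ otherwise. For the other $i$, let $Y'_i=-\infty$. In the first case $\|Y'_i\|_\tau\le C$ and $\lim_{\tau\to\infty}\B_\tau(Y'_i)\ge1/C$, with $C$ independent of $b\ge2$. So for some $b$ and $c>0$ depending only on $d$, Lemma \ref{l:brw} gives $\pp(\max_i(S^a_i(\tau)+Y'_i)>m(\tau)+b^2)\ge c$ for large $N$. Since $U^0_{a,i}+y_0+2b^2$ stochastically dominates $Y'_i$, the claim holds with $z_1=-y_0-b^2$.
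\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The approximation in \eqref{e:approx} does not depend on $N$, and $\ep$ is arbitrary. So $F^\iota_N(t)$ is a Cauchy sequence for each $t$; call its limit $F^\iota(t)$. We have $F^\iota(+\infty)=1$ by \eqref{e:sparse} and $F^\iota(-\infty)=0$ by \eqref{e:left}. By monotonicity, \eqref{e:approx} now improves to
\[\sup_{t\in\R}\big|F^\iota(t)-\E\exp(-\beta_\iota\tilde Z\e^{-\gamma t})\big|\longrightarrow0\qquad(\ep\to0),\]
where $\beta_\iota$ and $\tilde Z$ depend on $\ep$. In particular, $F^\iota$ is a continuous distribution function, and $\beta_0,\beta_1>0$ for small $\ep$.

The same $\tilde Z$ occurs for both values of $\iota$. So $x_\ep=\gamma^{-1}\log(\beta_0/\beta_1)$ satisfies $\sup_t|F^0(t)-F^1(t-x_\ep)|\to0$. Evaluating at a median of $F^0$ shows that $x_\ep$ stays bounded. If $x$ is a limit point, then $F^0(t)=F^1(t-x)$ for all $t$.

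By Lemma \ref{l:prelim} and the continuity theorem for Laplace transforms, $Z_N$ converges in law to a finite $Z\ge0$ with $\E\exp(-Z\e^{-\gamma t})=F^1(t)$. Moreover, $\pp(Z=0)=F^1(-\infty)=0$. Therefore
\[\lim_{N\to\infty}\pp(M_N-m_N\le t)=F^1(t-x)=\E\exp(-\beta^*Z\e^{-\gamma t})\qquad\text{with }\beta^*=\e^{\gamma x}.\qedhere\]
\end{proof}

\end{document}
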